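\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\er}{\mathbb R}
\newcommand{\haus}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\imT}{\operatorname{im}_T}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dive}{\operatorname{div}}

\title[The inverse of a planar $(INV)$ mapping]
{The inverse of a planar $(INV)$ mapping:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dole\v zalov\'a, Hencl and Onninen proved that a planar $W^{1,1}_{\loc}$ mapping
of finite distortion, which satisfies $(INV)$ and is a homeomorphism near the
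boundary, has a generalized inverse with the same properties. We give a short
proof of this theorem. The inverse is built from averages of the characteristic
functions of topological images of discs. Its $(INV)$ condition follows from an
explicit formula for its degree.
\end{abstract}

\maketitle

\section{Introduction}

In Nonlinear Elasticity a deformation of a body $\Omega$ is modelled by a Sobolev
mapping $f$. Since matter does not penetrate itself, $f$ should be invertible in
some sense; see Ball \cite{Ba} and \v Sver\'ak \cite{Sv}. Homeomorphisms form too
small a class for variational methods, because their weak limits can open cavities
and can collapse parts of the body to points. The $(INV)$ condition of M\"uller and
Spector \cite{MS} tolerates both phenomena. In the plane it asks that the image of
a typical circle should separate the image of its inside from the image of its
outside.

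A mapping $f\in W^{1,1}_{\loc}(\Omega,\er^2)$ has \emph{finite distortion} if at
almost every point either $J_f:=\det Df>0$ or $Df=0$. Hencl and Koskela \cite{HK}
showed that the inverse of a planar homeomorphism of finite distortion is again a
Sobolev mapping of finite distortion. Dole\v zalov\'a, Hencl and Onninen
\cite[Theorem 1.1]{DHO} extended this to the $(INV)$ class. Our aim is to give a
simpler proof of their theorem.

\begin{thm}\label{main}
Let $f_0$ be a homeomorphism of a domain $\Omega\subseteq\er^2$ onto a domain
$\Omega'\subseteq\er^2$. Let $f\in W^{1,1}_{\loc}(\Omega,\er^2)$ be a mapping of
finite distortion which satisfies $(INV)$ and equals $f_0$ outside a compact set
$K\subseteq\Omega$. Then there is a mapping $h\colon\Omega'\to\Omega$, equal to
$f_0^{-1}$ outside $f_0(K)$, such that
\begin{enumerate}[\rm(a)]
\item $h\in W^{1,1}_{\loc}(\Omega',\er^2)$ and $h$ has finite distortion;
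\item $h$ satisfies $(INV)$;
\item for a.e.\ $y\in f(\{J_f>0\})$, the point $h(y)$ is the unique preimage of
$y$ in $\{J_f>0\}$;
\item $x\in h_T(f(x))$ for a.e.\ $x\in\Omega$, and $y\in f_T(h(y))$ for a.e.\
$y\in\Omega'$.
\end{enumerate}
\end{thm}

Here $f_T$ and $h_T$ are the topological images of points, see \eqref{point}, and
$\{J_f>0\}$ is the set where $f$ has an approximate differential with positive
determinant. For bounded $\Omega$, the existence of $K$ says precisely that
$f=f_0$ near $\partial\Omega$. For unbounded $\Omega$, infinity is counted as a
boundary point. This is necessary, as a diffeomorphism of the plane onto a disc
shows.

Before \cite{DHO}, the Sobolev regularity of the inverse had been studied for
mappings with $J_f>0$ a.e., under further hypotheses on the distributional
Jacobian, by \v Sver\'ak \cite{Sv} and by Henao and Mora-Corral \cite{HMC,HMC2};
see also \cite{K}. The proof in \cite{DHO} first extends the structure theory of
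\cite{MS} to mappings of finite distortion. This includes a pointwise form of
$(INV)$, its invariance under bi-Lipschitz changes of variables, and
differentiability a.e. The inverse is then defined separately in cavities, on the
image of $\{J_f>0\}$, and on the rest of $\Omega'$. A diameter estimate and a
covering argument give absolute continuity on lines, and $(INV)$ for $h$ is
obtained by counting intersections of curves modulo two.

We need none of these steps. The characteristic function of the topological image
of $B(a,r)$ has bounded variation. Its average over $r$ is a Sobolev function,
because $f$ has finite distortion, and by $(INV)$ this average describes the
distance from $h$ to $a$ before $h$ has been defined. Each coordinate function is
a limit of maxima of cones, so the coordinates of $h$ can be recovered from these
distances. Cavities and the failure of the Luzin $(N)$ condition need no separate
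treatment: the gradients of all our functions vanish a.e.\ outside
$f(\{J_f>0\})$, so the functions are determined by their values on this set. Parts
(b) and (d) then come from the following identity, which takes one change of
variables to prove.

\begin{thm}\label{duality}
In the setting of Theorem \ref{main}, let $b\in\Omega'$. For a.e.\
$s\in(0,\dist(b,\partial\Omega'))$ the disc $D=B(b,s)$ satisfies
\begin{equation}\label{dual}
\deg(h,D,x)=\chi_{f^{-1}(D)}(x)\qquad\text{for a.e.\ }x\in\er^2.
\end{equation}
The same holds with $(f,\Omega)$ and $(h,\Omega')$ interchanged.
\end{thm}

Several ingredients have earlier sources. The integral formula for the degree and
the resulting $BV$ bound are basic tools in \cite{Sv,MS,CDL}. Degree formulas were
used to differentiate the inverse of a homeomorphism in \cite{HKL,DMSS}, and
integrating them over a family of level sets is a standard device, see e.g.\
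\cite{DMSS,HLMZ}. Testing the regularity of a mapping with distance functions goes
back to Ambrosio \cite{Am} and Reshetnyak \cite{Re}. The approximation by cones is
a variant of the lattice proof of the Stone--Weierstrass theorem; see \cite{We}
for lattices of Lipschitz functions. Lemma \ref{rigid} replaces an argument along
segments which appears several times in \cite{DHO}. No result of \cite{DHO} is
used below. We do not treat the higher-dimensional theorems of that paper.

The {\bf Preliminaries} contain the definitions and the classical facts that we
use. In {\bf Section \ref{sec:h}} we construct $h$ and prove (a) and (c). In
{\bf Section \ref{sec:inv}} we prove Theorem \ref{duality} and deduce (b) and (d).

\section{Preliminaries}

We use the operator norm, so that $|M^{-1}|=|M|/\det M$ for every $2\times2$
matrix $M$ with $\det M>0$. We write $S(a,r)=\partial B(a,r)$. The outer unit
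normal to a circle is $\nu$, and $\nu^\perp$ is its rotation by $\pi/2$. The
symbol $f^{-1}(A)$ always means a preimage.

\subsection{The $(INV)$ condition}
Let $B$ be a disc and let $f$ be continuous on $\partial B$. For
$y\notin f(\partial B)$, the degree $\deg(f,B,y)$ is the winding number of
$f|_{\partial B}$ around $y$. Put
$$
\imT(f,B)=\{y\notin f(\partial B):\deg(f,B,y)\ne0\},\qquad
E(f,B)=\imT(f,B)\cup f(\partial B).
$$
The set $\imT(f,B)$ is open, and $E(f,B)$ is compact.

\begin{definition}
A mapping $f\colon\Omega\to\er^2$ satisfies $(INV)$ \emph{for a disc}
$B\subset\subset\Omega$ if it is continuous on $\partial B$ and
$$
f(x)\in E(f,B)\ \text{ for a.e.\ }x\in B,\qquad
f(x)\notin\imT(f,B)\ \text{ for a.e.\ }x\in\Omega\setminus B.
$$
It satisfies $(INV)$ if each $a\in\Omega$ has a radius $r_a>0$ such that this
holds for $B(a,r)$ for a.e.\ $r\in(0,r_a)$.
\end{definition}

As in \cite{DHO}, no lower bound or measurability is assumed for $a\mapsto r_a$.
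We may suppose that $B(a,r_a)\subset\subset\Omega$. The \emph{topological image of
a point} is
\begin{equation}\label{point}
f_T(x)=\bigcap_r E(f,B(x,r)).
\end{equation}
Here $r$ runs over the small radii outside a null set, which is chosen so that the
sets $E(f,B(x,r))$ increase with $r$. We shall show that such a choice exists for
both $f$ and $h$. Any two choices share a sequence of radii tending to zero, so
they give the same intersection.

\subsection{Sobolev functions}
We use the following standard facts on an open set $U\subseteq\er^2$; see
\cite{AFP,EG}.
\begin{enumerate}[(S1)]
\item If $u\in W^{1,1}_{\loc}(U,\er^m)$ and $\Phi$ is $L$-Lipschitz, then
$\Phi\circ u\in W^{1,1}_{\loc}$ and $|D(\Phi\circ u)|\le L|Du|$ a.e. For
$u\in BV$ the same inequality holds between measures. The gradient of a Sobolev
function vanishes a.e.\ on each level set.
\item If $u,w\in L^1_{\loc}(U)$ and $|\int u\dive V|\le\int|V|w$ for all
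$V\in C_c^\infty(U,\er^2)$, then $u\in W^{1,1}_{\loc}(U)$ and $|Du|\le w$ a.e.
\item If $u\in W^{1,1}_{\loc}(U,\er^m)$, then $\haus^1$-a.e.\ point is a Lebesgue
point of $u$ \cite[Sections 4.8 and 5.6.3]{EG}. Give $u$ its Lebesgue values at
these points. Then for every centre, almost every circle bounding a disc
$B\subset\subset U$ is \emph{good}: it consists of Lebesgue points, and $u$ is
absolutely continuous on it with tangential derivative $Du\,\nu^\perp$.
\end{enumerate}
The last assertion follows from the preceding one, since a subsequence of the
mollifications of $u$ converges in $W^{1,1}$ on almost every such circle.

We always give $f$ and $h$ their Lebesgue values, and at the remaining points we
give them the values of $f_0$ and $f_0^{-1}$. This does not affect the hypothesis
$(INV)$, because two continuous mappings which agree a.e.\ on a circle agree on
all of it.

The next observation is used repeatedly.

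\begin{lemma}\label{rigid}
Let $W\subseteq\er^2$ be a domain, $Y\subseteq\er^2$ a measurable set and
$C\subseteq\er^m$ a nonempty closed set. Let $u\in W^{1,1}_{\loc}(W,\er^m)$
satisfy $Du=0$ a.e.\ in $W\setminus Y$ and $u\in C$ a.e.\ in $W\cap Y$. Then
$\dist(u,C)$ is a.e.\ equal to a constant in $W$. If $|W\cap Y|>0$, then $u\in C$
a.e.\ in $W$.
\end{lemma}

\begin{proof}
By (S1), $\dist(u,C)$ is a Sobolev function. Its gradient vanishes a.e.\ in
$W\setminus Y$ because $Du$ does, and a.e.\ in $W\cap Y$ because the function is
zero there.
\end{proof}

\subsection{The degree formula}
We include a proof of Green's formula for curves with self-intersections.

\begin{lemma}\label{green}
Let $B$ be a disc and let $\gamma\colon\partial B\to\er^2$ be absolutely
continuous, with tangential derivative $\gamma'$. Then $|\gamma(\partial B)|=0$,
$\deg(\gamma,B,\cdot)\in L^1(\er^2)$, and for all $V\in C_c^\infty(\er^2,\er^2)$,
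$$
\int_{\er^2}\deg(\gamma,B,y)\dive V(y)\,dy
=\int_{\partial B}\det(V(\gamma),\gamma')\,d\haus^1 .
$$
\end{lemma}

\begin{proof}
The curve has finite length, so its image is a null set. Off this image,
\begin{equation}\label{winding}
\deg(\gamma,B,y)=\frac1{2\pi}\int_{\partial B}
\frac{\det(\gamma-y,\gamma')}{|\gamma-y|^2}\,d\haus^1 .
\end{equation}
Hence $\int_A|\deg(\gamma,B,y)|\,dy\le C_A\int_{\partial B}|\gamma'|\,d\haus^1$
for every bounded measurable set $A$, and the degree vanishes for large $|y|$. Put
$$
P(z)=\frac1{2\pi}\int_{\er^2}\frac{z-y}{|z-y|^2}\dive V(y)\,dy .
$$
By Fubini's theorem the left-hand side of the formula equals
$\int_{\partial B}\det(P(\gamma),\gamma')\,d\haus^1$. The field $P$ is smooth and
$\dive P=\dive V$. Thus the form $\det((P-V)(z),dz)$ is exact in $\er^2$, and its
integral over $\gamma$ is zero.
\end{proof}

For a Sobolev mapping $u$, we let the integral in \eqref{winding} define
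$\deg(u,B(a,r),y)$ whenever it converges absolutely, and we use the value zero
otherwise. This gives a Borel function of $(r,y)$, which is the usual degree when
the circle is good and $y\notin u(S(a,r))$. By the estimate above, it is locally
integrable in $(r,y)$.

\subsection{Change of variables}\label{sec:cov}
Let $f\in W^{1,1}_{\loc}(\Omega,\er^2)$. We use two theorems from
\cite[3.1.8 and 3.1.16]{Fe}. First, the set of approximate differentiability of
$f$ is a countable union of sets on which $f$ is Lipschitz, so $f$ maps its null
subsets to null sets. Second, $f$ agrees with $C^1$ mappings outside sets of
arbitrarily small measure.

Together with the inverse function theorem, the second fact gives disjoint Borel
sets $G_j$, $j\in\mathbb N$, whose union $G$ has full measure in $\{J_f>0\}$, and
such that
$$
f=F_j\quad\text{and}\quad Df=DF_j\qquad\text{on }G_j,
$$
where $F_j$ is a $C^1$ diffeomorphism of a neighborhood of $G_j$. Therefore:
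\begin{enumerate}[(C1)]
\item A set $A\subseteq G$ is null if and only if $f(A)$ is null.
\item Let $u$ be a $W^{1,1}_{\loc}$ function on an open set containing $f(G)$, and
let $\varphi$ be Lipschitz. If $u\circ f=\varphi$ a.e.\ in a measurable set
$A\subseteq G$, then $Du(f(x))Df(x)=D\varphi(x)$ for a.e.\ $x\in A$.
\end{enumerate}
For (C2), note that the Sobolev function $u\circ F_j-\varphi$ vanishes a.e.\ in
$A\cap G_j$, and so does its gradient.

\section{Definition and regularity of $h$}\label{sec:h}

From now on $f$ is as in Theorem \ref{main} and $K'=f_0(K)$. For
$W\subset\subset\Omega'$ we put
$$
L(W)=K\cup f_0^{-1}(\overline W).
$$
This is a compact subset of $\Omega$, and it contains $f^{-1}(W)$.

\subsection{The image of $f$}

\begin{lemma}\label{image}
We have $f(x)\in K'$ for a.e.\ $x\in K$.
\end{lemma}

\begin{proof}
Cover $\Omega\setminus K$ by countably many discs
$B\subset\subset\Omega\setminus K$ for which $(INV)$ holds. Since $f_0$ is a
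homeomorphism, $\imT(f,B)=f_0(B)$. Hence $f(x)\notin\Omega'\setminus K'$ for a.e.\
$x\in K$.

It remains to show that $A=\{x\in K:f(x)\notin\Omega'\}$ is null. Take
$\xi\in C_c^\infty(\Omega')$ with $\xi=1$ near $K'$, and extend it by zero. Then
$\chi_A=1-\xi\circ f$ a.e.\ in a neighborhood of $K$, and $\chi_A=0$ in
$\Omega\setminus K$. So $\chi_A\in W^{1,1}_{\loc}(\Omega)$, and its gradient
vanishes a.e.\ by (S1). As $\Omega$ is connected, $\chi_A=0$ a.e.
\end{proof}

It follows that $f$ maps each compact subset of $\Omega$ into a compact subset of
$\Omega'$. Let $G=\bigcup_jG_j$ be as in Section \ref{sec:cov}. After discarding a
null set we have $f(G\cap K)\subseteq K'$. Put
$$
Y=f(G)\subseteq\Omega',\qquad w=\sum_j\chi_{f(G_j)}\,|D(F_j^{-1})| .
$$
Then $w=0$ outside $Y$, and $w(f(x))\ge|Df(x)^{-1}|$ for $x\in G$. Finite
distortion means that $Df=0$ a.e.\ outside $G$. Changing variables on each $G_j$,
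we therefore get
\begin{equation}\label{weight}
\int_{\Omega'}\zeta w\,dy=\int_\Omega\zeta(f)\,|Df|\,dx
\qquad\text{for every Borel function }\zeta\ge0 .
\end{equation}
In particular $\int_Ww\le\int_{L(W)}|Df|$, so $w\in L^1_{\loc}(\Omega')$.

We shall work in the space
$$
\A=\{u\in W^{1,1}_{\loc}(\Omega'):Du=0\text{ a.e.\ in }\Omega'\setminus Y\}.
$$
By (S1), a Lipschitz function of finitely many members of $\A$ belongs to $\A$. To
apply Lemma \ref{rigid} in $\A$, we note that
\begin{equation}\label{meets}
|W\cap Y|>0\qquad\text{for every open set }W\subseteq\Omega'
\text{ with }W\not\subseteq K'.
\end{equation}
Indeed, $f$ is injective on the nonempty open set $f_0^{-1}(W\setminus K')$, so
$Df$ does not vanish a.e.\ there. Thus this set meets $G$ in positive measure, and
(C1) applies.

\subsection{Distance functions}

\begin{lemma}\label{distance}
For every $a\in\Omega$ there is $u_a\in\A$ such that
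$$
u_a(f(x))=\rho_a(x):=\min\{|x-a|,r_a\}\qquad\text{for a.e.\ }x\in G .
$$
\end{lemma}

\begin{proof}
Put $d_r=\deg(f,B(a,r),\cdot)$ and $\chi_r=\min\{|d_r|,1\}$, and define
$$
u_a(y)=r_a-\int_0^{r_a}\chi_r(y)\,dr .
$$
Consider $r<r_a$ such that $S(a,r)$ is good and $(INV)$ holds for $B(a,r)$. Almost
every $r\in(0,r_a)$ has these properties.

By Lemma \ref{green}, $d_r\in BV(\er^2)$, and $|Dd_r|$ is bounded by the image
under $f$ of the measure $|Df|\,d\haus^1$ on $S(a,r)$. Since $|D\chi_r|\le|Dd_r|$
by (S1), we have
$$
\Bigl|\int\chi_r\dive V\,dy\Bigr|\le\int_{S(a,r)}|V(f)|\,|Df|\,d\haus^1
\qquad\text{for }V\in C_c^\infty(\Omega',\er^2).
$$
Integration over $r$ and \eqref{weight} give $|\int u_a\dive V|\le\int|V|w$. By
(S2), $u_a$ is a Sobolev function with $|Du_a|\le w$. Hence $u_a\in\A$.

Outside the null set $f(S(a,r))$, the function $\chi_r$ is the characteristic
function of $\imT(f,B(a,r))$. By (C1), $f(x)\notin f(S(a,r))$ for a.e.\ $x\in G$.
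Thus $(INV)$ gives $\chi_r(f(x))=\chi_{B(a,r)}(x)$ for a.e.\ $x\in G$. By Fubini's
theorem, $u_a(f(x))=r_a-(r_a-|x-a|)^+=\rho_a(x)$ for a.e.\ $x\in G$.
\end{proof}

\subsection{Definition of $h$}

\begin{prop}\label{construction}
There is $h\in\A\times\A$ such that $h(f(x))=x$ for a.e.\ $x\in G$.
\end{prop}

\begin{proof}
Let $\varphi(x)$ be either $x_1$ or $x_2$. We must find $v\in\A$ with
$v\circ f=\varphi$ a.e.\ in $G$. Exhaust $\Omega'$ by an increasing sequence of
domains $W_k\subset\subset\Omega'$ with $W_1\not\subseteq K'$, and put
$L_k=L(W_k)$.

\smallskip
{\it Step 1:} {\bf Approximation by cones.}
Fix $k$. For $a\in L_k$ put $t_a=\min\{r_a/2,1/k\}$ and
$$
c_a(x)=\varphi(a)+t_a-2|x-a| .
$$
Since $\varphi$ is $1$-Lipschitz,
\begin{equation}\label{cone}
t_a-3|x-a|\le c_a(x)-\varphi(x)\le t_a-|x-a| .
\end{equation}
Choose a finite set $A\subseteq L_k$ such that the discs $B(a,t_a/3)$, $a\in A$,
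cover $L_k$. The function $\varphi_k=\max_{a\in A}c_a$ is $2$-Lipschitz, and
\eqref{cone} gives
$$
\varphi<\varphi_k\le\varphi+1/k\qquad\text{on }L_k .
$$

We now express $\varphi_k$ through the truncated distances $\rho_a$. Put
$$
\tilde c_a=\varphi(a)+t_a-2\rho_a-M(\rho_a-t_a)^+,
$$
where $M>0$ is so large that $\varphi(a)-M(r_a-t_a)\le\min_{L_k}\varphi$ for all
$a\in A$. In $B(a,t_a)$ we have $\tilde c_a=c_a$. In $L_k\setminus B(a,t_a)$ both
$c_a$ and $\tilde c_a$ are at most $\varphi$. For $c_a$ this is \eqref{cone}. For
$\tilde c_a$ it follows from $\tilde c_a\le c_a$ when $|x-a|\le r_a$, and from the
choice of $M$ otherwise. As $\varphi_k>\varphi$ on $L_k$, we conclude that
$\varphi_k=\max_{a\in A}\tilde c_a$ on $L_k$.

Replace each $\rho_a$ in this formula by the function $u_a$ of Lemma
\ref{distance}. We obtain $v_k\in\A$ with
\begin{equation}\label{vk}
v_k\circ f=\varphi_k\qquad\text{a.e.\ in }G\cap L_k .
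\end{equation}

\smallskip
{\it Step 2:} {\bf Passage to the limit.}
By \eqref{vk} and (C2),
$$
|Dv_k(f(x))|\le2|Df(x)^{-1}|\le2w(f(x))\qquad\text{for a.e.\ }x\in G\cap L_k .
$$
Since $f^{-1}(W_k)\subseteq L_k$ and $v_k\in\A$, this and (C1) give $|Dv_k|\le2w$
a.e.\ in $W_k$.

For $l\ge k$, \eqref{vk} and (C1) give $|v_l-v_k|\le1/k$ a.e.\ in $W_k\cap Y$. By
Lemma \ref{rigid} and \eqref{meets}, the same inequality holds a.e.\ in $W_k$.
Hence $v_k$ converges in $L^\infty_{\loc}(\Omega')$ to a function $v$. The
inequality $|\int v_k\dive V|\le2\int|V|w$, valid for each test field $V$ and all
large $k$, passes to the limit. By (S2), $v$ is a Sobolev function with
$|Dv|\le2w$, so $v\in\A$. Finally, \eqref{vk} and (C1) give $v\circ f=\varphi$
a.e.\ in $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(a)} and {\rm(c)}]
Take $h$ from Proposition \ref{construction}. By (C2), after removing a null set
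from $G$ and its null image from $Y$, we have
\begin{equation}\label{inverse}
h(f(x))=x\quad\text{and}\quad Dh(f(x))=Df(x)^{-1}\qquad\text{for all }x\in G .
\end{equation}
So $J_h>0$ in $Y$, while $Dh=0$ a.e.\ outside $Y$. This proves (a). The set
$\{J_f>0\}\setminus G$ is null, and by Section \ref{sec:cov} so is its image.
Hence \eqref{inverse} proves (c). This argument applies to any representative
of~$f$.

It remains to locate the values of $h$. By \eqref{inverse}, $h$ maps $W_k\cap Y$
into $L_k$. Lemma \ref{rigid} and \eqref{meets} show that $h\in L_k$ a.e.\ in
$W_k$, and hence at every Lebesgue point in $W_k$. Thus $h$ maps each compact
subset of $\Omega'$ into a compact subset of $\Omega$. Next, let
$W\subset\subset\Omega'\setminus K'$ be a disc. Since $f(G\cap K)\subseteq K'$,
the set $h(W\cap Y)$ lies in $f_0^{-1}(\overline W)$, and the same argument gives
$h(W)\subseteq f_0^{-1}(\overline W)$. Shrinking $W$ to a point, we obtain
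$h=f_0^{-1}$ outside $K'$.
\end{proof}

\section{$(INV)$ for $h$}\label{sec:inv}

In this section we use only the following facts, which are symmetric in $f$
and~$h$.
\begin{itemize}
\item The mappings $f\colon\Omega\to\Omega'$ and $h\colon\Omega'\to\Omega$ are in
$W^{1,1}_{\loc}$ and locally bounded. They equal $f_0$ and $f_0^{-1}$ outside
compact sets.
\item They restrict to mutually inverse bijections between $G$ and $Y$. On
corresponding Borel pieces they are restrictions of mutually inverse $C^1$
diffeomorphisms with positive Jacobians. Thus they preserve null sets, and the
change of variables formula holds between $G$ and $Y$.
\item $Df=0$ a.e.\ outside $G$, and $Dh=0$ a.e.\ outside $Y$.
\end{itemize}
Every statement below therefore remains true when $f$ and $h$ are interchanged.

\begin{proof}[Proof of Theorem \ref{duality}]
Write $\delta=\dist(b,\partial\Omega')$ and $D_s=B(b,s)$. For
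$\eta\in C_c^\infty(0,\delta)$ put
$$
\Psi(y)=\int_0^\delta\eta(s)\chi_{D_s}(y)\,ds,\qquad
g(x)=\int_0^\delta\eta(s)\deg(h,D_s,x)\,ds .
$$
Then $\Psi\in C_c^\infty(\Omega')$ and $\nabla\Psi(y)=-\eta(|y-b|)\nu$, where
$\nu=(y-b)/|y-b|$. The function $\Psi\circ f$ has compact support in $\Omega$, and
we extend it by zero to a function in $W^{1,1}(\er^2)$. The function $g$ is
integrable and has bounded support, because $h$ is locally bounded.

Let $V\in C_c^\infty(\er^2,\er^2)$. We apply Lemma \ref{green} on the good circles
$\partial D_s$ and integrate over $s$. We then use the identity
$\det(z,M\nu^\perp)=(\nu\cdot M^{-1}z)\det M$ for invertible $M$, and substitute
$y=f(x)$:
\begin{align*}
\int_{\er^2}g\dive V\,dx
&=\int_{\Omega'}\eta(|y-b|)\det\bigl(V(h),Dh\,\nu^\perp\bigr)\,dy\\
&=-\int_Y\nabla\Psi\cdot\bigl((Dh)^{-1}V(h)\bigr)J_h\,dy\\
&=-\int_G\nabla\Psi(f)\cdot(Df\,V)\,dx
=-\int_{\er^2}\nabla(\Psi\circ f)\cdot V\,dx .
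\end{align*}
The second equality uses $Dh=0$ a.e.\ outside $Y$, and the last one uses $Df=0$
a.e.\ outside $G$.

So $g$ and $\Psi\circ f$ have the same distributional gradient. Both have bounded
support, and hence they agree a.e. This means that
$$
\int_0^\delta\eta(s)\bigl[\deg(h,D_s,x)-\chi_{f^{-1}(D_s)}(x)\bigr]\,ds=0
\qquad\text{for a.e.\ }x\in\er^2 .
$$
The bracket is locally integrable in $(s,x)$ and $\eta$ is arbitrary, so the
bracket vanishes for a.e.\ $(s,x)$.
\end{proof}

Call a disc $D\subset\subset\Omega'$ \emph{regular} if $\partial D$ is good for
$h$ and \eqref{dual} holds. For each centre, almost every radius with
$D\subset\subset\Omega'$ gives a regular disc.

\begin{proof}[Proof of Theorem \ref{main} {\rm(b)}]
Let $D$ be regular. The set $h(\partial D)$ is null, and so is the exceptional set
in \eqref{dual}. Hence for a.e.\ $y\in Y$ we have $h(y)\notin h(\partial D)$ and
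$$
\deg(h,D,h(y))=\chi_D\bigl(f(h(y))\bigr)=\chi_D(y).
$$
Thus $h\in C$ a.e.\ in $W\cap Y$ for each of the two pairs
$$
(W,C)=\bigl(D,\;E(h,D)\bigr),\qquad
(W,C)=\bigl(\Omega'\setminus\overline D,\;\er^2\setminus\imT(h,D)\bigr).
$$
In both cases $W$ is a domain and $C$ is a closed set containing $h(\partial D)$.
By Lemma \ref{rigid}, $\dist(h,C)$ is a.e.\ constant in $W$.

Take any $y_0\in\partial D$. It is a Lebesgue point of $h$ with $h(y_0)\in C$, and
$W$ has density $1/2$ at $y_0$. Therefore the constant is zero. So $h\in C$ a.e.\
in $W$ for both pairs, which is $(INV)$ for $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(d)}]
We first check that regular discs may be used in \eqref{point}. Let
$D_1\subset\subset D_2$ be regular. By \eqref{dual}, the closed set $E(h,D_2)$
contains almost every point of the open set $\imT(h,D_1)$, and hence all of it. It
also contains $h(\partial D_1)$, because $h\in E(h,D_2)$ a.e.\ in $D_2$ and
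$\partial D_1$ consists of Lebesgue points. Thus $E(h,D_1)\subseteq E(h,D_2)$.

Now let $x$ be a Lebesgue point of $f$, and let $D$ be a regular disc centred at
$f(x)$. The set $f^{-1}(D)$ has density one at $x$. By \eqref{dual}, almost all of
this set lies in the closed set $E(h,D)$, so $x\in E(h,D)$. Hence
$x\in h_T(f(x))$. By symmetry, $y\in f_T(h(y))$ at every Lebesgue point $y$ of
$h$.
\end{proof}

The proof of Theorem \ref{main} is complete. We end with two by-products.

\begin{remark}
Part (c) can be strengthened: for a.e.\ $y\in\Omega'$, no Lebesgue point of $f$
other than $h(y)$ is mapped to $y$. Indeed, let $y$ be a Lebesgue point of both
$h$ and $|Dh|$. Averaging over radii, we find regular discs $D=B(y,s)$ with
$s\to0$ and
$$
\int_{\partial D}\bigl(|Dh|+s^{-1}|h-h(y)|\bigr)\,d\haus^1\to0 .
$$
The curves $h(\partial D)$ then shrink to $h(y)$, and so do their convex hulls,
which contain $E(h,D)$. Thus $h_T(y)\subseteq\{h(y)\}$. By the proof of (d), every
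Lebesgue point of $f$ which is mapped to $y$ lies in $h_T(y)$.
\end{remark}

\begin{remark}
Formula \eqref{inverse} and a change of variables give
$$
\int_{\Omega'}|Dh|^2\,dy=\int_G|(Df)^{-1}|^2J_f\,dx
=\int_{\{J_f>0\}}\frac{|Df|^2}{J_f}\,dx ,
$$
which is the energy identity of \cite[Theorem 1.3]{DHO}.
\end{remark}

\end{document}
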